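# Travelling waves and Seneta–Heyde norming for super-Brownian motion without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou, Liu, Murillo-Salas and Ren describe the travelling waves of a supercritical super-Brownian motion through a random variable and a slowly varying function. They identify these objects only under moment conditions, namely $L(\log L)^2$ at the critical speed. We identify both for every branching mechanism and every admissible speed. In particular, the critical additive martingale and the derivative martingale always have deterministic normings with a common non-degenerate limit. These normings are asymptotically proportional to the reciprocals of two explicit Bessel functionals if and only if $L\log L$ holds. When $L\log L$ fails, they still agree on the logarithmic scale.

## 1. Introduction

### 1.1 Setting

Let $X$ be a super-Brownian motion on $\mathbb R$, started from $\delta_0$, with branching mechanism
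$$\psi(u)=-\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\,\nu(dr).$$
We make only the standing assumptions of [KLMR]: $\alpha>0$, $\beta\ge0$, $\int(r\wedge r^2)\,\nu(dr)<\infty$ and $\psi(\infty)=\infty$. Rescaling time, space and mass, we take $\alpha=1/2$ and $\psi(1)=0$. The event $\mathcal E=\{\|X_t\|\to0\}$ then has probability $e^{-1}$.

For $\lambda\in(0,1]$ put $c_\lambda=(\lambda+\lambda^{-1})/2$. The additive and derivative martingales are
$$W_t(\lambda)=\langle e^{-\lambda(\cdot+c_\lambda t)},X_t\rangle,\qquad W_t=W_t(1),\qquad D_t=\langle(\cdot+t)e^{-(\cdot+t)},X_t\rangle .$$
Earlier work uses the following conditions, none of which we assume:
$$(\mathrm M_k):\ \int_{[1,\infty)}r(\log r)^k\,\nu(dr)<\infty\quad(k=1,2),\qquad(\mathrm S):\ \int^\infty\Big(\int_1^y\psi(u)\,du\Big)^{-1/2}dy<\infty .$$

We use one result from [KLMR], namely Theorem 2.1(ii), (iii) together with the proof of (iii). It needs none of these conditions.

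> For each $\lambda\in(0,1]$, the equation $\frac12\Phi''+c_\lambda\Phi'=\psi(\Phi)$ has a non-increasing solution with $\Phi(-\infty)=1$ and $\Phi(\infty)=0$, unique up to translation. Fix one such solution $\Phi_\lambda$. Then $\Delta_\lambda=\lim_{t\to\infty}\langle\Phi_\lambda(\cdot+c_\lambda t),X_t\rangle$ exists and is finite a.s., $\{\Delta_\lambda=0\}=\mathcal E$ a.s., and
> $$\Phi_\lambda(x)=-\log\mathbb E\exp(-e^{-\lambda x}\Delta_\lambda).\tag{1}$$

We write $\Phi=\Phi_1$ and $\Delta=\Delta_1$.

### 1.2 Best previous results

**The waves.** By [KLMR, Theorem 2.1], $\Phi_\lambda(x)\sim e^{-\lambda x}L_\lambda(e^{-\lambda x})$ for an unspecified slowly varying function $L_\lambda$. Their Theorem 2.6 assumes (S) and identifies $L_\lambda$ and $\Delta_\lambda$, up to constants, in two cases.

- If $\lambda<1$ and $(\mathrm M_1)$ holds, then $L_\lambda\sim1$ and $\Delta_\lambda=W_\infty(\lambda)$.
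- If $\lambda=1$ and $(\mathrm M_2)$ holds, then $L_1(y)\sim-\log y$ and $\Delta=D_\infty$.

When the moment condition fails, the corresponding martingale limit is zero. Ren, Yang and Zhang [RYZ] obtain the $(\mathrm M_2)$ dichotomy without (S) for the derivative martingale of the skeleton.

**Critical norming.** Under (S) and $(\mathrm M_2)$, Hou, Ren and Song [HRS] proved that $\sqrt t\,W_t\to\sqrt{2/\pi}\,D_\infty$ in probability. This is the analogue of the theorem of Aïdékon and Shi [AS] for branching random walks; see also [BM]. The moment assumption there is necessary for the derivative martingale to have a non-zero limit [C]. I know of no critical norming theorem without a condition of this type.

**Non-critical norming.** Away from the critical parameter, Biggins and Kyprianou [BK] proved that a norming exists for branching random walks without $L\log L$.

**Rough nonlinearities.** Bouin and Henderson [BH] study the particular KPP nonlinearity $u(1-A(\log(\mathrm{const}/u))^{-p})$. They find the tail of the critical wave for $p\ge2$, and the leading term of $\log(e^x\Phi(x))$ for $p<2$. They also locate the front for step-like initial data.

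### 1.3 New results

Define
$$\varepsilon(u)=\tfrac12+\psi(u)/u,\qquad V(z)=\varepsilon(e^{-z}).$$
The function $\varepsilon$ is smooth, positive and increasing. Thus $V$ is decreasing, with $V(0)=1/2$ and $V(\infty)=0$. Let $h$ solve the linear equation
$$\tfrac12h''=Vh\ \text{ on }[0,\infty),\qquad h(0)=0,\quad h'(0)=1 .$$

Since $V(z)-\beta e^{-z}\asymp\int r(1\wedge re^{-z})\,\nu(dr)$, Fubini's theorem gives
$$(\mathrm M_k)\iff\int_0^\infty z^{k-1}V(z)\,dz<\infty .$$
Also $h'(z)=1+2\int_0^zVh$ and $z\le h(z)\le zh'(z)$. Hence, by Gronwall's lemma, $h'(\infty)<\infty$ if and only if $(\mathrm M_2)$ holds.

**Theorem 1 (the tail of every wave).** Put
$$\kappa_\lambda=c_\lambda-\sqrt{c_\lambda^2-1+2V}\quad(\lambda<1),\qquad\kappa_1=1-h'/h .$$
Let $\Theta_\lambda$ solve $\Theta_\lambda'=\kappa_\lambda(\Theta_\lambda)$, with $\Theta_\lambda(0)$ sufficiently large. Then, for some $C_\lambda\in(0,\infty)$,
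$$\Phi_\lambda(x)\sim C_\lambda e^{-\Theta_\lambda(x)}\qquad(x\to\infty).$$
Moreover $K=\lim_{x\to\infty}e^x\Phi(x)/h(x)$ exists in $(0,\infty]$, and $K<\infty$ if and only if $(\mathrm M_1)$ holds.

**Theorem 2 (a norming always exists).**

1. For every $\lambda\in(0,1]$ there are constants $a_t(\lambda)>0$ with $a_t(\lambda)W_t(\lambda)\to\Delta_\lambda$ in probability.
2. There are constants $b_t>0$ with $b_tD_t\to\Delta$ in probability.
3. Almost surely, $D_t\to\Delta/(Kh'(\infty))$, where $1/\infty=0$.

Write $a_t=a_t(1)$. Let $R$ be a three-dimensional Bessel process started at $0$, and put
$$q_0(t)=E\Big[R_t^{-1}e^{-\int_0^tV(R_s)ds}\Big],\qquad q_1(t)=E\Big[e^{-\int_0^tV(R_s)ds}\Big].$$

**Theorem 3 (the norming constants).**

1. In probability,
$$\frac{W_t}{q_0(t)}\to\frac\Delta K\qquad\text{and}\qquad\frac{D_t}{q_1(t)}\to\frac\Delta K .$$
The limit is positive on $\mathcal E^c$ if $(\mathrm M_1)$ holds, and is zero otherwise.
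2. If $(\mathrm M_1)$ fails, then $\log a_t\sim-\log q_0(t)$ and $\log b_t\sim-\log q_1(t)$.
3. Let $\lambda<1$, $v=c_\lambda-\lambda$ and $g_t=\lambda vt+\log\Phi_\lambda(vt)$. Then $g_t=o(t)$ and
$$\log a_t(\lambda)=g_t+O(|g_t|^{3/2}t^{-1/2})+o(1).$$

The decay rate $t^{-1/2}$ is therefore one of a continuum of possible rates.

**Corollary 4.** Suppose that $z^p\int_{(e^z,\infty)}r\,\nu(dr)\to A$ as $z\to\infty$. Write $M^0=W$ and $M^1=D$, and let $j\in\{0,1\}$.

(a) Let $p=2$ and $A\in[0,\infty)$, and put $\gamma=(1+\sqrt{1+8A})/2$. Then $h$ is regularly varying with index $\gamma$, and in probability
$$t^{-j/2}h(\sqrt t)\,M_t^j\to2^{(j-\gamma)/2}\,\frac{\Gamma((\gamma+1+j)/2)}{\Gamma(\gamma+1/2)}\,\frac\Delta K .$$

(b) Let $p\in(0,2)$ and $A\in(0,\infty)$. Then, in probability on $\mathcal E^c$,
$$t^{-\frac{2-p}{2+p}}\log|M_t^j|\to-I,\qquad I=\inf_{y\ge0,\ y(0)=0}\int_0^1\big(\tfrac12\dot y^2+Ay^{-p}\big)\,ds\in(0,\infty).$$

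Condition $(\mathrm M_2)$ implies the hypothesis of (a) with $A=0$. So (a) and Theorem 2(3) contain the convergence theorem of [HRS], now without (S).

The main new statements are Theorem 1 and the critical cases of Theorems 2 and 3. For $\lambda<1$, Theorem 2(1) is the superprocess counterpart of [BK]. When $(\mathrm M_1)$ fails, $a_t$ and $b_t$ are defined exactly by (8) below, but our explicit description of them is only logarithmic.

Existence of the normings rests on the steepness method of [KPP]. The key step in identifying them is Lemma 9, which turns subsolutions of a linear equation into subsolutions of the nonlinear one.

## 2. Proof of Theorem 1

Write $c=c_\lambda$. For $z>0$ define $\xi(z)$ by $\Phi_\lambda(\xi(z))=e^{-z}$, and put
$$k(z)=1/\xi'(z)=-(\Phi_\lambda'/\Phi_\lambda)(\xi(z)).$$
The map $\theta\mapsto-\log\mathbb Ee^{-\theta\Delta_\lambda}$ is strictly increasing and strictly concave, and vanishes at $0$. So (1) gives $0<k<\lambda$. The wave equation becomes
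$$kk'=k^2-2ck+1-2V=(k-k_-)(k-k_+),\qquad k_\pm=c\pm\sqrt{c^2-1+2V}.\tag{2}$$
Here $k_-$ is increasing and $k_+\ge1/\lambda>k$.

Suppose $k(z_1)>k_-(z_1)$ for some $z_1$. As $z$ decreases from $z_1$, $k$ increases by (2) while $k_-$ decreases. Hence $k\ge k(z_1)$ on $(0,z_1)$, which contradicts $\xi(0+)=-\infty$. Therefore $k\le k_-$ and $k'\ge0$. By (2),
$$k(z)\uparrow\lambda\qquad(z\to\infty).\tag{3}$$

We claim that $\kappa_\lambda\to\lambda$ and that $k-\kappa_\lambda$ is integrable at infinity. For $\lambda<1$ this follows from $\kappa_\lambda=k_-$ and
$$0\le k_--k=\frac{kk'}{k_+-k}\le\frac{k'}{\lambda^{-1}-\lambda}.$$

For $\lambda=1$ put $\rho=h'/h$ and $\sigma=1-k$. Then
$$\rho'=2V-\rho^2,\qquad k\sigma'=2V-\sigma^2.\tag{4}$$
The function $h^2\rho'=2Vh^2-(h')^2$ equals $-1$ at $0$ and has derivative $2V'h^2\le0$. So $\rho$ decreases, and its limit is $0$ by (4). The difference $d=\rho-\sigma$ satisfies
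$$kd'=\sigma|\rho'|-(\rho+\sigma)d.$$
It is positive near $0$, and hence everywhere.

Let $r=\sqrt{\rho\sigma}$, so that $\sigma\le r\le(\rho+\sigma)/2$. By (4), $-r'/r\le(\rho+\sigma)/(2k)$. Therefore
$$\Big(\frac dr\Big)'\le\frac{\sigma|\rho'|}{kr}-\frac{(\rho+\sigma)d}{2kr}\le\frac{|\rho'|-d}{k}.$$
Integrating gives $\int_1^\infty d<\infty$, which proves the claim.

It follows that, for a large fixed $z_0$,
$$\xi(z)=\int_{z_0}^z\frac{dy}{\kappa_\lambda(y)}+\text{const}+o(1).$$
Since $\Theta_\lambda'\to\lambda$, the difference $\Theta_\lambda(\xi(z))-z$ converges. This is the first assertion.

For $\lambda=1$ the last display reads
$$\xi(z)-z=\int_{z_0}^z\frac{\rho}{1-\rho}+C+o(1)=\log h(z)+\int_{z_0}^z\frac{\rho^2}{1-\rho}+C'+o(1).$$
In particular $\xi(z)-z\to\infty$. For large $z$,
$$0\le\log h(\xi(z))-\log h(z)\le\rho(z)(\xi(z)-z).$$
By (4), $\int^\infty\rho^2<\infty$ if and only if $(\mathrm M_1)$ holds. In that case $\rho(z)\int_{z_0}^z\rho\to0$ by dominated convergence. So $K$ exists in $(0,\infty)$, and
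$$e^{\xi(z)-z}/h(z)\to K.\tag{5}$$
If $(\mathrm M_1)$ fails, monotone convergence gives
$$\xi(z)-z-\log h(\xi(z))\ge\int_{z_0}^z\frac{\rho(y)(\rho(y)-\rho(z))}{1-\rho(y)}\,dy-O(1)\to\infty,$$
so $K=\infty$. ∎

## 3. Norming the additive martingales

### 3.1 Standard facts

For continuous $\varphi\ge0$ of at most exponential growth, put
$$S_t\varphi(x)=-\log\mathbb E\exp(-\langle\varphi(x+\cdot),X_t\rangle).$$
This is the increasing limit of $S_t(\varphi\wedge n)$. It is a classical solution of
$$u_t=\tfrac12u_{xx}-\psi(u),\qquad u(0,\cdot)=\varphi .$$
The semigroup $S$ commutes with translations, and $S_t\Phi_\lambda=\Phi_\lambda(\cdot-c_\lambda t)$. By Jensen's inequality, $S_t(\theta\varphi)\le\theta S_t\varphi$ for $\theta\ge1$. Consequently, for $\mu>0$, the bound $(\log\varphi)'\ge-\mu$ is preserved by $S_t$.

Since $\psi'\ge-1/2$, the comparison principle holds for non-negative sub- and supersolutions of at most exponential growth. With $P_t$ the heat semigroup, it gives
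$$S_t\varphi\le e^{t/2}P_t\varphi,\qquad S_t\varphi\le1+P_t\varphi.\tag{6}$$

We use two further classical facts.

**Spreading** [AW]. If $\varphi\not\equiv0$ and $0\le c<1$, then $\liminf_{t\to\infty}S_t\varphi(ct)\ge1$.

**One crossing** ([KPP]; see also [Br, Chapter 3]). Let $d$ be a bounded solution of $d_t=\frac12d_{xx}+Qd$, with $Q$ bounded and continuous. If there are no $x_1<x_2$ with $d(0,x_1)<0<d(0,x_2)$, then the same is true at all later times.

Write $\varphi\succ\chi$ if, for every $y$, the function $d=\varphi-\chi(\cdot+y)$ has no points $x_1<x_2$ with $d(x_1)<0<d(x_2)$. This relation has three properties.

- It is preserved by truncation at a level $n$ and by pointwise limits. By the one-crossing property it is therefore preserved by $S_t$.
- It holds if $(\log\varphi)'\le-\mu\le(\log\chi)'$ for some constant $\mu$.
- For $C^1$ functions, it implies $\varphi'(x)\le\chi'(x')$ whenever $\varphi(x)=\chi(x')$.

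### 3.2 Convergence in shape

The next lemma is classical in substance [KPP, Ka, U]. We include a proof to show that it needs no extra regularity of $\psi$ at $0$.

Let $u(t,\cdot)=S_t(e^{-\lambda\cdot})$. This function decreases from $-\log\mathbb P(X_t=0)\ge1$ to $0$. For $\theta\in(0,1)$, let $J_t(\theta)$ be the value of $-u_x(t,\cdot)$ at the point where $u(t,\cdot)=\theta$. Define $J(\theta)$ in the same way from $\Phi_\lambda$.

**Lemma 5.** For $\lambda\in(0,1]$, $J_t\downarrow J$ as $t\to\infty$.

*Proof.* We have $e^{-\lambda\cdot}\succ u(s,\cdot)$ and $e^{-\lambda\cdot}\succ\Phi_\lambda$. Applying $S_t$ gives
$$J(\theta)\le J_{t+s}(\theta)\le J_t(\theta)\le\lambda\theta .$$
Let $J_\infty$ be the limit.

Choose $x_n$ with $u(n,x_n)=1/2$, and set $u_n(s,x)=u(n+s,x_n+x)$. For $x\le0$ we have $1/2\le u_n(0,x)\le e^{-x}$. For $x\ge0$, $u_n(0,x)$ is bounded by a fixed translate of $\Phi_\lambda$. By (6) and interior parabolic estimates, a subsequence converges in $C^{1,2}_{\rm loc}((0,\infty)\times\mathbb R)$ to a solution $v$. The bounds on $u_n(0,\cdot)$ give $v>0$ and $v(s,\infty)=0$.

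By spreading, $x_n\ge3n/4$ eventually. By (6), $u(t,x)\le1+e^{-\lambda x+\lambda^2t/2}$. Hence $v\le1$, and $v<1$ by the strong maximum principle.

In the limit, $-v_x\ge J(v)>0$, so $v(s,\cdot)$ decreases from $1$ to $0$. For fixed $(s,x)$ there are thus points $y_n\to x$ with $u_n(s,y_n)=v(s,x)$. It follows that $-v_x=J_\infty(v)$.

All the functions $v(s,\cdot)$ are therefore translates of one function $\Psi$, and the equation for $v$ shows that $\Psi$ is a travelling wave with some speed $c$. Since $J\le J_\infty\le\lambda\theta$, the function $k$ associated with $\Psi$ tends to $\lambda$, by (3). The first equality in (2) then forces $\lambda^2-2c\lambda+1=0$, that is, $c=c_\lambda$. Uniqueness of the wave gives $J_\infty=J$. ∎

Now let $\varphi_t$ be positive, locally Lipschitz functions such that
$$\lambda-\delta_t\le-(\log\varphi_t)'\le\min(\lambda+\delta_t,1)\ \text{ a.e.},\qquad\delta_t\to0.\tag{7}$$

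**Lemma 6.** Fix $s\ge0$, and choose $y_t$ with $S_{t-s}\varphi_t(y_t)=\Phi_\lambda(0)$. Then $S_{t-s}\varphi_t(y_t+x)\to\Phi_\lambda(x)$ for every $x$, and these functions are bounded by $e^{x^-}$.

*Proof.* The bound follows from $(\log S_{t-s}\varphi_t)'\ge-1$ and monotonicity.

Fix $0<\theta_1<\theta_2<1$. For a decreasing function $f$ put $d[f]=f^{-1}(\theta_1)-f^{-1}(\theta_2)$. Fix a small $\delta>0$ and put $\mu=\min(\lambda+\delta,1)$. For large $t$ we have $e^{-\mu\cdot}\succ\varphi_t$ and $\varphi_t\succ\Phi_{\lambda-\delta}$. Hence
$$d[S_{t-s}e^{-\mu\cdot}]\le d[S_{t-s}\varphi_t]\le d[\Phi_{\lambda-\delta}].$$
By Lemma 5, the left side tends to $d[\Phi_\mu]$.

The waves, translated to equal $1/2$ at $0$, depend continuously on $\lambda$. Indeed, their equation makes them locally precompact in $C^2$. Any limit is a monotone solution whose values at $\pm\infty$ are zeros of $\psi$, so it is the unique wave with the limiting speed.

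Letting $\delta\to0$ gives $d[S_{t-s}\varphi_t]\to d[\Phi_\lambda]$. So the recentred inverse functions converge, and hence so do the functions. ∎

**Proposition 7.** Under (7), define $\theta_t>0$ by
$$\mathbb E\exp(-\theta_t\langle\varphi_t,X_t\rangle)=e^{-\Phi_\lambda(0)}.\tag{8}$$
Then $\theta_t\langle\varphi_t,X_t\rangle\to\Delta_\lambda$ in probability.

Taking $\varphi_t=e^{-\lambda(\cdot+c_\lambda t)}$ proves Theorem 2(1), and we define $a_t(\lambda)$ by (8). As in [BM], the proof works with conditional Laplace transforms.

*Proof.* The constant $\theta_t$ exists because $\mathbb P(X_t=0)\le e^{-1}<e^{-\Phi_\lambda(0)}$. Absorb it into $\varphi_t$ and put $N_t=\langle\varphi_t,X_t\rangle$. Lemma 6 with $s=0$ gives $S_t\varphi_t\to\Phi_\lambda$.

Fix $s>0$ and take $y_t$ as in Lemma 6. Applying $S_s$ and dominated convergence, we get $S_t\varphi_t(y_t+x)\to\Phi_\lambda(x-c_\lambda s)$. Hence $y_t\to-c_\lambda s$. So $S_{t-s}\varphi_t\to\Phi_\lambda(\cdot+c_\lambda s)$, with domination by $Ce^{x^-}$. By the Markov property, almost surely
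$$\mathbb E[e^{-N_t}\mid\mathcal F_s]=e^{-\langle S_{t-s}\varphi_t,X_s\rangle}\to e^{-\langle\Phi_\lambda(\cdot+c_\lambda s),X_s\rangle}=\mathbb E[e^{-\Delta_\lambda}\mid\mathcal F_s].$$
As $s$ is arbitrary, $e^{-N_t}\to e^{-\Delta_\lambda}$ weakly in $L^2$.

By (7), $2\varphi_t\ge\varphi_t(\cdot-(\log2)/(\lambda+\delta_t))$. With (1) this gives
$$\limsup_t\mathbb Ee^{-2N_t}\le e^{-\Phi_\lambda(-(\log2)/\lambda)}=\mathbb Ee^{-2\Delta_\lambda}.$$
The convergence is therefore strong in $L^2$. ∎

## 4. The derivative martingale

Let $Y_t$ be $X_t$ shifted by $t$, so that $\langle f,Y_t\rangle=\langle f(\cdot+t),X_t\rangle$. Put
$$T_t\varphi(x)=S_t\varphi(x+t)=-\log\mathbb Ee^{-\langle\varphi(x+\cdot),Y_t\rangle}.$$
If $u=T_t\varphi$ and $w=e^xu$, then
$$u_t=\tfrac12u_{xx}+u_x-\psi(u),\qquad w_t=\tfrac12w_{xx}-\varepsilon(e^{-x}w)\,w.\tag{9}$$

**Lemma 8.** We have $a_t\to\infty$, and $W_t\to0$ a.s. For some $\delta>0$, the variables $a_t^{1+\delta}\langle e^{-(1+\delta)\cdot},Y_t\rangle$ are tight as $t\to\infty$.

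*Proof.* Let
$$u(t,x)=T_t(e^{-\cdot})(x)=-\log\mathbb E\exp(-e^{-x}W_t),\qquad w=e^xu .$$
Then $u$ decreases in $x$, $w$ is non-decreasing in $x$, and $w\le1$. By (8) and Theorem 2(1),
$$u(t,-\log a_t)=\Phi(0),\qquad u(t,y-\log a_t)\to\Phi(y).$$
So $\liminf a_t\ge e^y\Phi(y)$ for every $y$, and $a_t\to\infty$ by Theorem 1. The non-negative martingale $W_t$ therefore tends to $0$. Moreover $a_t$ is continuous in $t$, and spreading gives $\log a_t=o(t)$.

Put $\delta^2=\varepsilon(\Phi(0))<1$ and
$$\bar w=e^{-\delta^2t/2-\delta x}+\omega(t)w,\qquad\omega(t)=1+\frac1{\Phi(0)}\int_0^te^{-\delta^2s/2}a_s^{1+\delta}\,ds .$$
Then $\omega(\infty)<\infty$, and
$$\big(\partial_t-\tfrac12\partial_x^2+\varepsilon(u)\big)\bar w=(\varepsilon(u)-\delta^2)e^{-\delta^2t/2-\delta x}+\omega'w .$$
For $x\le-\log a_t$ this is non-negative because $u\ge\Phi(0)$. For $x\ge-\log a_t$ it is non-negative because $w\ge\Phi(0)/a_t$ and $e^{-\delta x}\le a_t^\delta$.

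Since $\bar w\ge w$ and $\varepsilon$ is increasing, $\bar w$ is a supersolution of (9). Hence $T_t(e^{-(1+\delta)\cdot})\le e^{-x}\bar w$. Evaluating at $x=y-\log a_t$ gives
$$\limsup_t\Big(-\log\mathbb E\exp\big(-e^{-(1+\delta)y}a_t^{1+\delta}\langle e^{-(1+\delta)\cdot},Y_t\rangle\big)\Big)\le\omega(\infty)\Phi(y).$$
The right side tends to $0$ as $y\to\infty$, which proves tightness. ∎

**Proof of Theorem 2(2).** Let $n_t=\log a_t$ and $\tilde D_t=\langle(\cdot\vee n_t)e^{-\cdot},Y_t\rangle$. For large $t$ the test function satisfies (7), with $\lambda=1$ and $\delta_t=1/n_t$. Proposition 7 provides $b_t$ with $b_t\tilde D_t\to\Delta$ in probability.

Since $\tilde D_t\ge n_tW_t$, we get $b_tW_t\to0$ in probability, and so $b_t/a_t\to0$. Finally,
$$0\le b_t(\tilde D_t-D_t)=b_t\langle(n_t-\cdot)^+e^{-\cdot},Y_t\rangle\le\frac{b_t}{\delta a_t}\,a_t^{1+\delta}\langle e^{-(1+\delta)\cdot},Y_t\rangle,$$
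which tends to $0$ in probability by Lemma 8. ∎

We record a consequence. Put $f_j(x)=(1+x^+)^j$, $a_t^{(0)}=a_t$ and $a_t^{(1)}=b_t$. Since $D_t\le\langle(\cdot)^+e^{-\cdot},Y_t\rangle\le\tilde D_t$ and $b_tW_t\to0$, we have $a_t^{(j)}\langle f_j(x+\cdot)e^{-\cdot},Y_t\rangle\to\Delta$ in probability for each $x$. By (1),
$$T_t\big(a_t^{(j)}f_je^{-\cdot}\big)(x)\to\Phi(x),\qquad x\in\mathbb R,\quad j=0,1.\tag{10}$$
The left side is non-increasing in $x$, because $f_j(x)e^{-x}$ is.

**Proof of Theorem 2(3).** Let $F(x)=1+\eta(x^-)^3$, with $\eta>0$ so small that $\frac12F''\le\varepsilon(\Phi)F$. Then $\chi=\Phi+e^{-x}F$ is a stationary supersolution of the first equation in (9), so $T_t\chi\le\chi$. Thus $e^{-\langle\chi,Y_t\rangle}$ is a bounded submartingale, and $\langle\chi,Y_t\rangle$ converges a.s. in $[0,\infty]$.

For each $y>0$ there is $c(y)>0$ with $\chi(\cdot+y)\ge c(y)\chi$. Hence $\mathbb Ee^{-c(y)\langle\chi,Y_t\rangle}\ge e^{-\chi(y)}$. Letting $t\to\infty$ and then $y\to\infty$ shows that the limit is finite a.s. By Hölder's inequality,
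$$\langle(\cdot)^-e^{-\cdot},Y_t\rangle\le W_t^{2/3}\big(\eta^{-1}\langle\chi,Y_t\rangle\big)^{1/3}\to0\quad\text{a.s.}$$

Put $\theta=1/(Kh'(\infty))$. By Theorem 1, $xe^{-x}/\Phi(x)\to\theta$. So for every $\epsilon>0$ there is $C_\epsilon$ with
$$|x^+e^{-x}-\theta\Phi(x)|\le\epsilon\Phi(x)+C_\epsilon e^{-x}\qquad(x\in\mathbb R).$$
Integrate against $Y_t$, and use $\langle\Phi,Y_t\rangle\to\Delta$ and $W_t\to0$. ∎

## 5. The linear problem

Let $B$ be a Brownian motion started at $x$ under $\Pi_x$, and let $\tau_L$ be its hitting time of $L$. For $j\in\{0,1\}$ and $x>L\ge0$ put
$$U_j^L(t,x)=\Pi_x\Big[(B_t-L)^je^{-\int_0^tV(B_s)ds};\ \tau_L>t\Big],\qquad U_j=U_j^0 .$$
This function solves $U_t=\frac12U_{xx}-VU$ and vanishes at $x=L$ for $t>0$. It is at most $(x-L)^j$, so it is non-increasing in $t$ by the semigroup property. The usual change of measure to the Bessel process gives $q_j(t)=\lim_{x\downarrow0}U_j(t,x)/x$.

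We need four further properties:
$$\partial_x\log U_j^L(t,x)\ge x^{-1}\max\big(j,e^{-x^2/2t}\big),\tag{11}$$
$$U_j^L(t,x)\ge(1-L/x)\,U_j(t,x),\tag{12}$$
$$U_j(t+1,x)/U_j(t,x)\to1\quad\text{as }t\to\infty,\text{ uniformly in }x>0,\tag{13}$$
$$U_j(t,x)\sim q_j(t)h(x)\quad\text{as }t\to\infty,\text{ for each }x>0.\tag{14}$$

*Proof of (11) and (12).* Let $H(t,x)=\Pi_x(\tau_0>t)$ if $j=0$, and $H(t,x)=x$ if $j=1$. In both cases $H$ is increasing and concave in $x$, so $H_x/H$ is decreasing. Also $H_x/H$ is at least the right side of (11).

Doob's transform gives
$$U_j^L(t,x)=H(t,x-L)\,E\big[e^{-\int_0^tV(Z_s)ds}\big],$$
where $Z$ starts at $x$ and has drift $(H_x/H)(t-s,Z_s-L)$. By comparison for one-dimensional SDEs, $Z$ increases with $x$ and with $L$. As $V$ is decreasing, so does the expectation. Monotonicity in $x$ gives (11). Monotonicity in $L$, together with $H(t,x-L)\ge(1-L/x)H(t,x)$, gives (12).

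*Proof of (13).* Let $\hat\Pi_j$ be the probability with density
$$B_t^j\,e^{-\int_0^tV(B_s)ds}\,1_{\{\tau_0>t\}}/U_j(t,x)$$
with respect to $\Pi_x$. Under $\hat\Pi_j$, the process $B$ is positive and has drift $\partial_x\log U_j(t-s,B_s)\ge0$. If $\hat B$ is its driving Brownian motion, then $B_t\ge\max_{s\le t}(\hat B_t-\hat B_s)$. So, with $\mathcal N$ standard normal,
$$\text{under }\hat\Pi_j,\quad B_t\text{ stochastically dominates }\sqrt t\,|\mathcal N|.\tag{15}$$
The ratio in (13) equals $\hat\Pi_j[U_j(1,B_t)/B_t^j]$. Since $U_j(1,y)/y^j$ is at most $1$ and tends to $1$ as $y\to\infty$, (13) follows.

From (15) we also obtain
$$U_1(t,x)/U_0(t,x)=\hat\Pi_0[B_t]\ge\sqrt{2t/\pi}.\tag{16}$$

*Proof of (14).* Let $\bar U(x)=\int_t^{t+1}U_j(s,x)\,ds$. By (13), $\bar U(x)\sim U_j(t,x)$ uniformly in $x$, and so $\bar U'(0)\sim q_j(t)$. Also $\bar U(0)=0$ and
$$\tfrac12\bar U''=V\bar U+U_j(t+1,\cdot)-U_j(t,\cdot)=(V+o(1))\bar U,$$
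uniformly in $x$. Continuous dependence for linear ODEs gives $\bar U/\bar U'(0)\to h$. ∎

## 6. Proof of Theorem 3

By Theorem 2, part 1 is equivalent to $a_t^{(j)}q_j(t)\to K$ for $j=0,1$.

### 6.1 The lower bound on the norming

Fix $t$ and $x>0$. Put $a=a_t^{(j)}$ and $w(s,y)=e^yT_s(af_je^{-\cdot})(y)$. By (6) and Girsanov's formula,
$$w(s,y)\le aP_sf_j(y),\qquad w(s,0)\le1+ae^{-s/2}P_sf_j(0)\le1+Cae^{-s/4}.$$

Where $w\ge1$ we have $\varepsilon(e^{-y}w)\ge V(y)$. So, by (9) and Itô's formula, the process
$$e^{-\int_0^rV(B_s)ds}\big(w(t-r,B_r)-1\big)$$
is a local submartingale until the first time that $w(t-r,B_r)\le1$. The first bound on $w$ justifies optional stopping at the minimum of this time, $\tau_0$ and $t$. We obtain
$$w(t,x)\le1+aU_j(t,x)+jaU_0(t,x)+Ca\,\Pi_x\big[e^{-(t-\zeta)/4};\ \zeta\le t\big].\tag{17}$$
Here $\zeta$ is the lifetime of $B$ killed at $0$ and at rate $V$, so that $\Pi_x(\zeta>t)=U_0(t,x)$.

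The last expectation in (17), divided by $U_0(t,x)$, is at most
$$\sum_{n\ge0}e^{-n/4}\,\frac{\Pi_x(t-n-1<\zeta\le t-n)}{\Pi_x(\zeta>t)} .$$
By (13), each fraction tends to $0$ and is bounded by $C_xe^{n/8}$, uniformly in $t$. So the sum tends to $0$.

Combining (17) with (10), (14) and (16) gives
$$e^x\Phi(x)\le1+h(x)\liminf_ta_t^{(j)}q_j(t).$$
Letting $x\to\infty$, we conclude that
$$\liminf_ta_t^{(j)}q_j(t)\ge K.\tag{18}$$
This proves part 1 when $K=\infty$. In every case it shows that $\liminf_ta_t^{(j)}>0$.

### 6.2 From linear to nonlinear subsolutions

We prescribe the position of each level of the solution, rather than its value at each position. Using the level as the independent variable is a classical device; see [FM].

**Lemma 9.** Let $L>0$ satisfy $V(L)\le1/8$, and let $a\ge e^{-L}$. Let $G>0$ be $C^{1,2}$ on $\{s>0,\ z>L\}$, with $G(s,L+)=0$ and $G\le(z-L)^j$. Suppose that $g=\log G$ satisfies $g_s\le0$, $g_z\ge0$ and
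$$\mathcal Lg:=\tfrac12g_{zz}+\tfrac12g_z^2-V-4Vg_z-g_s\ge0 .$$
Then, for all $s>0$ and $z>L$,
$$T_s(af_je^{-\cdot})\big(z+\log(aG(s,z))\big)\ge e^{-z}.$$

*Proof.* For each $s>0$, the map $z\mapsto x=z+\log a+g(s,z)$ is an increasing diffeomorphism from $(L,\infty)$ onto $\mathbb R$. Define $\underline u(s,x)=e^{-z}$. With $p=g_z$ and $P=1+p$,
$$\underline u_s=\frac{g_s}P\,\underline u,\qquad\underline u_x=-\frac1P\,\underline u,\qquad\underline u_{xx}=\Big(\frac1{P^2}+\frac{g_{zz}}{P^3}\Big)\underline u,\qquad\psi(\underline u)=\big(V(z)-\tfrac12\big)\underline u .$$
Using $\mathcal Lg\ge0$ and then $g_s\le0$, we get
$$\begin{aligned}
\frac{P^3}{\underline u}\Big(\tfrac12\underline u_{xx}+\underline u_x-\psi(\underline u)-\underline u_s\Big)
&=\tfrac12Pp^2+\tfrac12g_{zz}-VP^3-P^2g_s\\
&\ge\tfrac12p^3+V(1+4p-P^3)+(1-P^2)g_s\\
&\ge p\big[(\tfrac12-V)p^2-3Vp+V\big].
\end{aligned}$$
The quadratic in brackets has discriminant $V(13V-2)\le0$. So $\underline u$ is a bounded subsolution of (9).

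Next we check that $\underline u(s,x)\le af_j(x)e^{-x}$ for all $s>0$. This is equivalent to $G(s,z)\le f_j(x)$, which is clear if $G\le1$. If $G>1$, then $j=1$ and $x\ge z+\log a\ge z-L\ge G$.

Thus $(\underline u-T_s(af_je^{-\cdot}))^+$ is bounded and tends to $0$ locally uniformly as $s\downarrow0$. The comparison principle finishes the proof. ∎

Apply the lemma with $s=t$ and $a=a_t^{(j)}$. By (18), this is allowed for all large $t$ once $L$ is large. Then (10) and monotonicity show that every $G$ as in the lemma satisfies
$$\limsup_ta_t^{(j)}G(t,z)\le e^{\xi(z)-z}\qquad(z>L),\tag{19}$$
where $\Phi(\xi(z))=e^{-z}$.

### 6.3 The upper bound under $(\mathrm M_1)$

Define
$$m(z)=60\int_0^1r^{1/2}V(rz)\,dr=60z^{-3/2}\int_0^zy^{1/2}V(y)\,dy .$$
Then $m$ is decreasing, $m\ge40V$, $m'\ge-3m/(2z)$, and $\int_0^\infty m=120\int_0^\infty V<\infty$. Put
$$\omega_L(s)=\int_0^s\frac{m(L\vee\frac12\sqrt r)}{L\vee\frac12\sqrt r}\,dr .$$
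Then $\omega_L(\infty)=4Lm(L)+8\int_L^\infty m$, which tends to $0$ as $L\to\infty$. Take
$$G(s,z)=U_j^L(s,z)\exp\Big(-\int_z^\infty m-\omega_L(s)\Big).$$

Only the condition $\mathcal Lg\ge0$ of Lemma 9 needs checking. With $p=\partial_z\log U_j^L\ge0$, the equation for $U_j^L$ gives
$$\mathcal Lg=\omega_L'+\tfrac12m'+pm+\tfrac12m^2-4V(p+m)\ \ge\ \omega_L'+m\Big(\frac9{10}\,p-\frac3{4z}\Big).$$
If $z\le\frac12\sqrt s$, then $p\ge e^{-1/8}/z$ by (11), and the bracket is positive. If $z>\frac12\sqrt s$, then $\omega_L'(s)\ge m(z)/z$. In both cases $\mathcal Lg\ge0$.

By (19), (12) and (14),
$$\limsup_ta_t^{(j)}q_j(t)\le\frac{e^{\xi(z)-z}}{(1-L/z)h(z)}\exp\Big(\int_z^\infty m+\omega_L(\infty)\Big).$$
Let $z\to\infty$ using (5), and then let $L\to\infty$. The right side tends to $K$. Together with (18), this proves part 1.

### 6.4 Proof of part 2

Fix $\eta>0$ and take $G=(U_j^L)^{1+\eta}z^{-j\eta}$. Put $d=\partial_z\log U_j^L-j/z$, which is non-negative by (11). Then $G\le(z-L)^j$, $g_s\le0$ and $g_z=j/z+(1+\eta)d\ge0$. A direct computation gives
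$$\mathcal Lg=\tfrac12\eta(1+\eta)d^2-4(1+\eta)Vd+(\eta-4j/z)V .$$
This is non-negative on $z>L$ as soon as $L\ge8/\eta$ and $V(L)\le\eta^2/(16(1+\eta))$.

Use (19) at $z=2L$, together with (12) and (14). With (18) we obtain, for large $t$,
$$c\,q_j(t)^{-1}\le a_t^{(j)}\le C_\eta\,q_j(t)^{-1-\eta}.$$

It remains to see that $q_j(t)\to0$. We have $q_0(t)\le E[R_t^{-1}]\to0$. By (14) and $U_1(t,x)\le x$, we have $\limsup q_1\le\inf_xx/h(x)$. This is $0$ because $(\mathrm M_2)$ fails. As $\eta$ is arbitrary, part 2 follows.

### 6.5 Proof of part 3

Let $g(x)=\lambda x+\log\Phi_\lambda(x)$, so that $g_t=g(vt)$. By (3), $g$ is increasing, concave and $o(x)$ at $+\infty$. Put $\Lambda=1+|g_t|=o(t)$. By concavity, $g'\le C\Lambda/t$ on $[vt/2,\infty)$.

Define the random measure $\mu_t$ by
$$\langle f,\mu_t\rangle=\langle f(\cdot+c_\lambda t)e^{-\lambda(\cdot+c_\lambda t)},X_t\rangle .$$
Its total mass is $W_t(\lambda)$, and $\langle e^g,\mu_t\rangle\to\Delta_\lambda$. Its mean measure is the normal law with mean $vt$ and variance $t$.

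Let $y=3\sqrt{t(\Lambda+\log t)}=o(t)$. If $r=|x-vt|\ge y$ and $t$ is large, concavity gives
$$\max(g(x),g_t)\le\Lambda+C\Lambda r/t\le r^2/(4t).$$
So the expected $\mu_t$-integral of $e^g+e^{g_t}$ over $\{|x-vt|\ge y\}$ tends to $0$. On the complementary interval,
$$|g-g_t|\le e_t:=C\Lambda y/t=O(|g_t|^{3/2}t^{-1/2})+o(1).$$
Consequently
$$e^{g_t-e_t}W_t(\lambda)-o_{\mathbb P}(1)\le\langle e^g,\mu_t\rangle\le e^{g_t+e_t}W_t(\lambda)+o_{\mathbb P}(1).$$
Comparing with $a_t(\lambda)W_t(\lambda)\to\Delta_\lambda$ on $\{\Delta_\lambda>0\}$ gives $|\log a_t(\lambda)-g_t|\le e_t+o(1)$. ∎

## 7. Proof of Corollary 4

Let $N(z)=\int_{(e^z,\infty)}r\,\nu(dr)$. The function $(e^{-s}-1+s)/s$ increases from $0$ to $1$ and is at most $s$. So for each $\eta\in(0,1)$,
$$(1-o(1))N((1+\eta)z)\le V(z)\le N((1-\eta)z)+Ce^{-\eta z}.$$
Hence $z^pV(z)\to A$. By Theorems 2 and 3 and (14), it suffices to estimate $U_j(t,1)/h(1)$.

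**(a)** The function $y=z\rho(z)$ satisfies $y\ge1$ and $zy'=y-y^2+2z^2V$. Since $2A=\gamma(\gamma-1)$, it is bounded and tends to $\gamma$. So $h$ is regularly varying with index $\gamma$.

Let $dZ=dB+\rho(Z)\,dt$ with $Z_0=1$. Doob's transform gives
$$U_j(t,1)/h(1)=E[Z_t^j/h(Z_t)].$$
The process $Z$ dominates a three-dimensional Bessel process, so $Z_t\to\infty$. The rescaled process $s\mapsto Z_{ts}^2/t$ solves the squared Bessel equation with drift $1+2Z_{ts}\rho(Z_{ts})$. This drift is bounded and tends to $1+2\gamma$ for each $s>0$. By the Yamada–Watanabe $L^1$ estimate, $Z_t/\sqrt t$ converges in law to $\tilde R_1$, where $\tilde R$ is a Bessel process of dimension $1+2\gamma$ started at $0$.

By (15), the event $\{Z_t\le\eta\sqrt t\}$ contributes at most a fraction $\eta$ of $E[Z_t^j/h(Z_t)]$. On its complement we may use regular variation and bounded convergence, since $z^j/h(z)$ is non-increasing. Letting $\eta\to0$ gives
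$$t^{-j/2}h(\sqrt t)\,q_j(t)\to E[\tilde R_1^{\,j-\gamma}]=2^{(j-\gamma)/2}\frac{\Gamma((\gamma+1+j)/2)}{\Gamma(\gamma+1/2)} .$$

**(b)** The constant $I$ is finite, as one sees from $y(s)=s^\theta$ with $1/2<\theta<1/p$. It is positive because $\sup y\le\|\dot y\|_2$. Put $\ell=t^{2/(2+p)}$ and $n=\ell^2/t=t\ell^{-p}$. We show that $n^{-1}\log U_j(t,1)\to-I$.

*Upper bound.* For $\eta\in(0,A)$ and large $t$ we have $\ell^pV(1+\ell|y|)\ge(A-\eta)(\eta+|y|)^{-p}$ for all $y$. Apply Schilder's theorem and Varadhan's lemma to $s\mapsto(B_{ts}-1)/\ell$. For $j=1$, first remove the factor $B_t$ by Hölder's inequality. This gives
$$\limsup_tn^{-1}\log U_j(t,1)\le-\inf_{y(0)=0}\int_0^1\Big(\tfrac12\dot y^2+\frac{A-\eta}{(\eta+|y|)^p}\Big)ds .$$
As $\eta\downarrow0$ the infimum increases to $I$, by compactness of the level sets of $\int\dot y^2$ and monotone convergence.

*Lower bound.* By (16) it suffices to treat $j=0$. Fix an admissible $y$ with finite action and put $f(s)=\ell y(s/t)$. The Cameron–Martin formula and monotonicity of $V$ give
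$$U_0(t,1)\ge e^{-\int_0^t(\frac12\dot f^2+V(f))ds}\ \Pi_0\Big[e^{-\int_0^t\dot f\,dB};\ \min_{[0,t]}B>-1\Big].$$
By dominated convergence, the deterministic integral equals $n\big(\int_0^1(\frac12\dot y^2+Ay^{-p})+o(1)\big)$.

The event $\{\min_{[0,t]}B>-1\}$ has probability of order $t^{-1/2}$. The stochastic integral is Gaussian with variance $O(n)$, so it exceeds $\eta n$ with probability $o(t^{-1/2})$. The expectation is therefore at least $ct^{-1/2}e^{-\eta n}$. Let $\eta\to0$ and optimise over $y$. ∎
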